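\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Perturbed Wigner--von Neumann potentials]
{A short proof of the limiting absorption principle for perturbed
Wigner--von Neumann potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

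\begin{abstract}
We give an elementary proof of the limiting absorption principle of
Gol\'enia and Jecko for a Wigner--von Neumann potential with short and long
range perturbations. We keep their assumptions, their weights, and the reduced
resolvent. An exact formula for one commutator replaces the commutator
expansions, and an integration by parts against the Helmholtz operator replaces
the pseudodifferential calculus.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}\label{s:intro}

Positive commutators have been used to bound resolvents since the works of
Putnam, Kato and Lavine \cite{p,k,lav}. Mourre \cite{m} made the method local in
energy. His theory requires some regularity of the Hamiltonian with respect to a
conjugate operator, usually the generator of dilations (cf.\ \cite{abg}).
Gol\'enia and Jecko \cite{gj2} showed that a Wigner--von Neumann potential
destroys this regularity. Building on \cite{gj1,ge}, they nevertheless obtained
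the limiting absorption principle (LAP), even with a long range perturbation.
Our purpose is to give a short, self-contained proof of their result.

Let us state it. Take $d\geq1$, $k>0$, $q\in\R$, and write
$\la t\ra=(1+|t|^2)^{1/2}$. In $\rL^2(\R^d)$, let $H_0=-\Delta$ and
\[
H=H_0+Q,\qquad Q=W+V_{\rm sr}+V_{\rm lr},\qquad W(x)=q\,\frac{\sin(k|x|)}{|x|}.
\]
\begin{assumption}\label{a:pot}
The functions $V_{\rm sr}$ and $V_{\rm lr}$ are real, and there is
$\rho\in\,]0;1]$ such that
\[
\la x\ra^{1+\rho}V_{\rm sr},\quad \la x\ra^{\rho}V_{\rm lr},\quad
\la x\ra^{\rho}\,x\cdot\nabla V_{\rm lr}\ \in\ \rL^\infty(\R^d),
\]
the derivative being taken in the sense of distributions.
\end{assumption}
Then $H$ is self-adjoint on the Sobolev space $\rH^2$. Let $P$ be the orthogonal
projection onto the closed span of its eigenvectors, and $P^\perp=1-P$. Let $A$
be the generator of dilations, so that $iA=x\cdot\nabla+d/2$. The admissible
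energies form the set
\[
\Ec=\begin{cases}
\,]0;k^2/4[&\text{if $q\neq0$ and $d\geq2$,}\\
\,]0;+\infty[\,\setminus\{k^2/4\}&\text{if $q\neq0$ and $d=1$,}\\
\,]0;+\infty[&\text{if $q=0$.}
\end{cases}
\]
The following is Theorem 4.15 of \cite{gj2}, with the range of energies given in
Remark 4.16 there.

\begin{theorem}\label{th:main}
Under Assumption~\ref{a:pot}, let $\Ic\subset\Ec$ be an open interval such that
\begin{equation}\label{eq:ker}
\operatorname{Ker}(H-\mu)\subset\Dc(A)\quad\text{for all }\mu\in\Ic.
\end{equation}
Then, for every $s>1/2$ and every compact interval $\Ic'\subset\Ic$,
\begin{equation}\label{eq:lap}
\sup_{\re z\in\Ic',\ \im z\neq0}
\bigl\|\la A\ra^{-s}(H-z)^{-1}P^\perp\la A\ra^{-s}\bigr\|<\infty .
\end{equation}
\end{theorem}

\begin{rem}
Jecko and Mbarek \cite{jm} proved that \eqref{eq:ker} always holds. This is not
needed for Theorem~\ref{th:main}, but it follows quickly from our lemmas (see
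Appendix~\ref{app:decay}).
\end{rem}

The proof in \cite{gj2} first establishes a Mourre estimate, then a strict,
weighted, projected one, and finally applies an abstract theorem. It commutes
functions of $H$, and the projection $P^\perp$, through functions of $A$ by means
of almost analytic extensions. It controls the oscillations with the
Weyl--H\"ormander calculus and a composition formula for $e^{\pm ik|x|}$. The
paper \cite{jm} relies on that proof for \eqref{eq:lap}. It also treats more
general oscillations, with the weights $\la x\ra^{-s}$, again by
pseudodifferential methods. We refer to \cite{j} for a survey, to \cite{ma} for
other conjugate operators, and to \cite{gm} for discrete operators.

Our proof uses no function of $H$ as a cutoff. Set $M=[H,iA]$ and
$u_t=(1+itA)^{-1}u$. For every real $\lambda$, one has the exact identity
\begin{equation}\label{eq:identity}
2\lambda\tau\|u_{\pm\tau}\|^2=\la u,[H,i\arctan(\tau A)]u\ra
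-\re\int_0^\tau\la u_{-t},(M-2\lambda)u_t\ra\,dt .
\end{equation}
The first term on the right obeys the Putnam--Kato bound. In the second one, the
vectors $u_{\pm t}$ are approximate eigenvectors of $H$ at energy $\lambda$ as
soon as $u$ is one, and between such vectors $M-2\lambda$ is small up to a compact
term. For the oscillating part of $M$, the reason is that
\begin{equation}\label{eq:helmholtz}
(\Delta+k^2)\cos(k|x|)=-(d-1)k\,\frac{\sin(k|x|)}{|x|}=O(\la x\ra^{-1}).
\end{equation}
This gives a single a priori estimate, Proposition~\ref{p:key}. Both the local
finiteness of the point spectrum and \eqref{eq:lap} follow from it by compactness.

Several ingredients are borrowed. The use of a bounded increasing function of $A$
in an energy estimate is due to G\'erard \cite{ge}, following \cite{gj1}. The
regularization $(1+itA)^{-1}$ is that of Mourre's virial theorem \cite{m}. The
fact that $\cos(k|x|)$ hardly couples states of energy below $k^2/4$ was found by
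Froese and Herbst \cite{fh} for $d=1$, and in \cite{gj2} for all $d$. The supremum
over scales in Proposition~\ref{p:key} is a norm of Agmon--H\"ormander type
\cite{ah,jp}. Ito and Skibsted \cite{is} use such suprema, with weights in $x$, in
commutator proofs that avoid energy cutoffs (see also \cite{lar}). The final
argument by contradiction is classical \cite{e}, and is close to the special
sequences of \cite{gj1}. The simplification offered here comes from combining
\eqref{eq:identity} with the two-sided bound of Lemma~\ref{l:small}, and from
proving that bound by \eqref{eq:helmholtz}. Like \cite{gj2}, we do not treat
energies above $k^2/4$ when $d\geq2$ and $q\neq0$.

Section~\ref{s:base} fixes the notation. Section~\ref{s:comm} contains the
Putnam--Kato bound and the proof of \eqref{eq:identity}. Theorem~\ref{th:main} is
proved in Section~\ref{s:wigner}. The appendices play no part in that proof:
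Appendix~\ref{app:decay} removes \eqref{eq:ker}, and Appendix~\ref{app:abstract}
recovers the abstract Theorem 1.1 of \cite{gj2}.

\section{Notation and basic facts.}\label{s:base}

The scalar product of $\rL^2=\rL^2(\R^d)$ is linear on the right, and its norm is
$\|\cdot\|$. The Sobolev spaces $\rH^{\pm1}$ carry the norms
$\|v\|_{\pm1}=\|(H_0+1)^{\pm1/2}v\|$. We also view $H$ as a bounded operator from
$\rH^1$ to $\rH^{-1}$. Note that $|Q|\leq C\la x\ra^{-\rho}$.

The first order differential operator $\la x\ra^{-1}A$ has bounded coefficients
with bounded derivatives. It is thus bounded from $\rH^1$ to $\rL^2$ and from
$\rL^2$ to $\rH^{-1}$. The operator
\[
K=(H_0+1)^{-1/2}\la x\ra^{-1}
\]
is compact on $\rL^2$ by Rellich's theorem, and $KA$ extends to a bounded
operator. For $s<1$, it follows that $K\la A\ra^s$ extends to a compact operator,
namely the norm limit of $K\la A\ra^s\mathbf 1_{[-n;n]}(A)$ as $n\to\infty$.

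\subsection{The commutator with $A$.}

For $v,w\in\Cc_c^\infty(\R^d)$, let
$\la v,Mw\ra=\la Hv,iAw\ra+\la iAv,Hw\ra$. Then $M=2H_0-x\cdot\nabla Q$ in the
sense of distributions. Since $x\cdot\nabla W=qk\cos(k|x|)-W$, we get, for
$\lambda\in\R$,
\begin{equation}\label{eq:M}
\begin{split}
\la v,(M-2\lambda)w\ra={}&2\la v,(H-\lambda)w\ra+\int b\,\bar vw
+\int V_{\rm sr}\,x\cdot\nabla(\bar vw)\\
&-qk\int\cos(k|x|)\,\bar vw ,
\end{split}
\end{equation}
where $b=W-2Q+dV_{\rm sr}-x\cdot\nabla V_{\rm lr}$. Both $b$ and $xV_{\rm sr}$ are
$O(\la x\ra^{-\rho})$. In particular, $M$ extends to a bounded operator from
$\rH^1$ to $\rH^{-1}$, and \eqref{eq:M} holds for $v,w\in\rH^1$.

\subsection{Regularization.}

For $0<|t|\leq1/2$, set $R_t=(1+itA)^{-1}$ and $u_t=R_tu$. We have $R_t^*=R_{-t}$
and $\|u_t\|=\|u_{-t}\|\leq\|u\|$.

\begin{lemma}\label{l:reg}
The operators $R_t$ have norm at most $2$ on $\rH^{\pm1}$. For $u\in\rH^1$, we
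have $u_t\to u$ in $\rH^1$ as $t\to0$, and, in $\rH^{-1}$,
\begin{equation}\label{eq:comm}
Hu_t=R_tHu-tR_tMu_t .
\end{equation}
\end{lemma}

\begin{proof}
The dilations $(e^{i\sigma A}v)(x)=e^{\sigma d/2}v(e^\sigma x)$ form a $C_0$-group
on $\rH^1$, with norm at most $e^{|\sigma|}$. The formula
$R_t=\int_0^\infty e^{-\sigma}e^{-i\sigma tA}\,d\sigma$ gives the bound and the
convergence in $\rH^1$. The bound on $\rH^{-1}$ follows by duality.

Let $\phi,\psi\in\Cc_c^\infty(\R^d)$. For $u=(1+itA)\phi$, equation
\eqref{eq:comm} tested against $(1-itA)\psi$ is just the definition of
$\la\psi,M\phi\ra$. Now a dense invariant subspace of the domain of the generator
of a $C_0$-group is a core \cite[Proposition II.1.7]{en}. Hence the spaces
$(1\pm itA)\Cc_c^\infty(\R^d)$ are dense in $\rH^1$, and \eqref{eq:comm} follows
by continuity.
\end{proof}

\section{Commutators with functions of $A$.}\label{s:comm}

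For a bounded self-adjoint operator $B$ and $u\in\Dc(H)$, we write as usual
$\la u,[H,iB]u\ra=2\re\la Hu,iBu\ra$.

\subsection{The Putnam--Kato bound.}

This known estimate (cf.\ \cite{p,k,ge}) holds for any two self-adjoint operators
$H$ and $A$.

\begin{lemma}\label{l:pk}
Let $\varphi$ be a real bounded Borel function, $s\geq0$, $z\in\C$, and
$u\in\Dc(H)$. If $f=(H-z)u$ belongs to $\Dc(\la A\ra^s)$, then
\[
\la u,[H,i\varphi(A)]u\ra\leq
4\|\varphi\|_\infty\,\|\la A\ra^{-s}u\|\,\|\la A\ra^sf\| .
\]
\end{lemma}

\begin{proof}
The left side equals $2\re\la f,i\varphi(A)u\ra+2\im z\,\la u,\varphi(A)u\ra$,
and $|\im z|\,\|u\|^2=|\im\la f,u\ra|$. It remains to insert
$\la A\ra^s\la A\ra^{-s}$ in the two scalar products containing $f$.
\end{proof}

\subsection{An exact identity.}

\begin{lemma}\label{l:identity}
The identity \eqref{eq:identity} holds for $u\in\rH^2$, $\lambda\in\R$ and
$0<\tau\leq1/2$.
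\end{lemma}

\begin{proof}
Pairing \eqref{eq:comm} with $u$ gives
$t\la u_{-t},Mu_t\ra=\la u_{-t},Hu\ra-\la Hu,u_t\ra$. Since
$R_{-t}-R_t=2itA(1+t^2A^2)^{-1}$, we obtain
\begin{equation}\label{eq:virial}
\re\la u_{-t},Mu_t\ra=2\re\la Hu,iA(1+t^2A^2)^{-1}u\ra .
\end{equation}
Moreover $\la u_{-t},u_t\ra=\la u,(1+itA)^{-2}u\ra$. We integrate these two
equalities over $]0;\tau]$, using the spectral theorem for $A$, Fubini's theorem,
and, for real $\alpha$,
\[
\int_0^\tau\frac{\alpha\,dt}{1+t^2\alpha^2}=\arctan(\tau\alpha),\qquad
\re\int_0^\tau\frac{dt}{(1+it\alpha)^2}=\frac{\tau}{1+\tau^2\alpha^2}.\qedhere
\]
\end{proof}

\section{The limiting absorption principle.}\label{s:wigner}

We fix a compact interval $\Jc\subset\Ec$ and $s\in\,]1/2;1[$. This range of $s$
suffices, since \eqref{eq:lap} gets weaker as $s$ grows. The constants $C$ depend
only on $\Jc$, $s$, $d$ and the potentials.

\subsection{Control of the oscillations.}

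For $\lambda\in\Jc$ and $v\in\rH^1$, let
\[
r(v)=\|(H-\lambda)v\|_{-1}+\|Kv\| .
\]
Since $\|v\|_1=\|(H_0+1)v\|_{-1}$ and $Q$ is bounded,
\begin{equation}\label{eq:elliptic}
r(v)\leq C\|v\|_1\qquad\text{and}\qquad\|v\|_1\leq r(v)+C\|v\| .
\end{equation}

\begin{lemma}\label{l:small}
For $\lambda\in\Jc$ and $v,w\in\rH^1$,
\[
|\la v,(M-2\lambda)w\ra|\leq
C\bigl(\|v\|_1+\|w\|_1\bigr)^{2-\rho/2}\bigl(r(v)+r(w)\bigr)^{\rho/2}.
\]
\end{lemma}

\begin{proof}
Put $m=\|v\|_1+\|w\|_1$ and $\delta=m^{1-\rho/2}(r(v)+r(w))^{\rho/2}$. We have to
bound \eqref{eq:M} by $Cm\delta$. By \eqref{eq:elliptic}, $r(v)\leq C\delta$. The
Cauchy--Schwarz and H\"older inequalities give
\[
\|\la x\ra^{-1}v\|^2\leq\|\la x\ra^{-1}v\|_1\|Kv\|\leq Cm\,r(v),\qquad
\|\la x\ra^{-\rho}v\|\leq\|v\|^{1-\rho}\|\la x\ra^{-1}v\|^\rho .
\]
Therefore
\begin{equation}\label{eq:delta}
\|(H-\lambda)v\|_{-1}+\|\la x\ra^{-\rho}v\|\leq C\delta,
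\quad\text{hence}\quad\|(H_0-\lambda)v\|_{-1}\leq C\delta,
\end{equation}
and the same holds for $w$. This bounds the first three terms of \eqref{eq:M}.

For the last term, we may assume $q\neq0$. Take a compact interval
$\Jc'\subset\Ec$ containing $\Jc$ in its interior, and let
$\Omega=\{\xi\in\R^d;\ |\xi|^2\in\Jc'\}$. We can arrange that
\begin{equation}\label{eq:gap}
\text{the compact set $\Omega-\Omega$ does not meet the sphere $\{|\xi|=k\}$.}
\end{equation}
Below $k^2/4$ this is automatic, because $|\xi|<k/2$ on $\Omega$. If $d=1$ and
$\Jc$ lies above $k^2/4$, the two components of $\Omega$ are at distance greater
than $k$. After cutting $\Jc$ into finitely many pieces, we can take their length
less than $k$.

Define $\tilde v,\tilde w$ by multiplying the Fourier transforms of $v,w$ by
$\mathbf 1_\Omega$. Outside $\Omega$, we have
$\la\xi\ra\leq C\bigl||\xi|^2-\lambda\bigr|$. So \eqref{eq:delta} gives
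$\|v-\tilde v\|+\|w-\tilde w\|\leq C\delta$, and the function
$h=\overline{\tilde v}\,\tilde w\in\rL^1$ satisfies
\begin{equation}\label{eq:h}
\int|\bar vw-h|+\int\la x\ra^{-1}|h|\leq Cm\delta .
\end{equation}
The Fourier transform of $h$ is supported in $\Omega-\Omega$. By \eqref{eq:gap},
some function in $\Cc_c^\infty(\R^d)$ equals $(k^2-|\xi|^2)^{-1}$ on this set.
Thus $h=(\Delta+k^2)(\phi*h)$, with a Schwartz function $\phi$ depending only on
$\Omega$ and $k$. All the derivatives of $\phi*h$ are integrable, so we can
integrate by parts. By \eqref{eq:helmholtz} and the inequality
$\la x\ra^{-1}\leq2\la x-y\ra\la y\ra^{-1}$,
\[
\Bigl|\int\cos(k|x|)\,h\Bigr|\leq C\int\la x\ra^{-1}|\phi*h|
\leq C\int\la x\ra^{-1}|h| .
\]
Together with \eqref{eq:h}, this bounds the last term of \eqref{eq:M}.
\end{proof}

\subsection{A priori estimate.}

\begin{proposition}\label{p:key}
There is $\varepsilon_0\in\,]0;1/2]$ with the following property. Let
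$u\in\rH^2$, $\re z\in\Jc$, and assume that $f=(H-z)u\in\Dc(\la A\ra^s)$. Set
\[
S=\|\la A\ra^{-s}u\|\,\|\la A\ra^sf\|,\qquad a=\|f\|+\|Ku\| .
\]
Then
\begin{equation}\label{eq:key}
\|R_\varepsilon u\|_1^2\leq C(\varepsilon^{-1}S+a^2)
\quad\text{for all }\varepsilon\in\,]0;\varepsilon_0].
\end{equation}
In particular,
\begin{equation}\label{eq:key2}
\|\la A\ra^{-s}u\|^2\leq C(S+a^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=\re z$, so that $\|(H-\lambda)u\|\leq\|f\|$. By \eqref{eq:comm} and
the equality $Ku_t=Ku-itKAu_t$,
\begin{equation}\label{eq:r}
r(u_t)\leq a+C|t|\,\|u_t\|_1 .
\end{equation}
If $\varepsilon_0$ is small, \eqref{eq:elliptic} then yields
\begin{equation}\label{eq:H1}
\|u_t\|_1\leq C(\|u_t\|+a)\quad\text{for }0<|t|\leq\varepsilon_0 .
\end{equation}
Fix $\varepsilon\in\,]0;\varepsilon_0]$ and set
\[
N=\sup_{0<|t|\leq\varepsilon}|t|\,\|u_t\|_1^2,\qquad
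L=\varepsilon a^2+\varepsilon^2N,\qquad\theta=\rho/4 .
\]
By Lemma~\ref{l:reg}, $N$ is finite. For $0<t\leq\varepsilon$, we have
$\|u_{\pm t}\|_1^2\leq N/t$ and, by \eqref{eq:r},
$r(u_{\pm t})^2\leq CL/\varepsilon$. Lemma~\ref{l:small} gives
\[
\int_0^\varepsilon|\la u_{-t},(M-2\lambda)u_t\ra|\,dt
\leq C\int_0^\varepsilon(N/t)^{1-\theta}(L/\varepsilon)^\theta\,dt
=\frac C\theta\,N^{1-\theta}L^\theta .
\]
Hence, by Lemmas~\ref{l:identity} and~\ref{l:pk},
\[
2\lambda\tau\|u_{\pm\tau}\|^2\leq2\pi S+CN^{1-\theta}L^\theta
\quad\text{for }0<\tau\leq\varepsilon .
\]
Recall that $\lambda\geq\min\Jc>0$. We insert this in \eqref{eq:H1}, take the
supremum over $\tau$, and apply Young's inequality:
\[
N\leq C\bigl(S+\varepsilon a^2+N^{1-\theta}L^\theta\bigr)
\leq N/2+C'\bigl(S+\varepsilon a^2+\varepsilon^2N\bigr).
\]
Decreasing $\varepsilon_0$ so that $C'\varepsilon_0^2\leq1/4$, we get
$N\leq4C'(S+\varepsilon a^2)$, which implies \eqref{eq:key}.

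For real $\alpha$, we have
$\la\alpha\ra^{-2s}\leq C\int_0^{\varepsilon_0}t^{2s-1}(1+t^2\alpha^2)^{-1}dt$,
as one sees by keeping only $t\leq\varepsilon_0/\la\alpha\ra$. Thus
$\|\la A\ra^{-s}u\|^2\leq C\int_0^{\varepsilon_0}t^{2s-1}\|u_t\|^2dt$. Since
$s>1/2$, \eqref{eq:key2} follows from \eqref{eq:key}.
\end{proof}

\subsection{The reduced resolvent.}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $\Jc\subset\Ic$ containing $\Ic'$ in its interior. Let $\Pi$ be the
orthogonal projection onto the closed span of the eigenvectors of $H$ with
eigenvalue in $\Jc$. For such an eigenvector $u$, \eqref{eq:key} with $f=0$ and
$\varepsilon\to0$ gives $\|u\|\leq C\|Ku\|$. As $K$ is compact, no infinite
orthonormal sequence can satisfy this bound. So $\Pi$ has finite rank, and
$\la A\ra^s\Pi$ is bounded by \eqref{eq:ker}.

We claim that
\begin{equation}\label{eq:claim}
\|\la A\ra^{-s}u\|\leq C\|\la A\ra^s(H-z)u\|
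\end{equation}
whenever $\re z\in\Jc$, $u\in\rH^2$, $\Pi u=0$ and $(H-z)u\in\Dc(\la A\ra^s)$.
Applied to $u=(H-z)^{-1}(1-\Pi)\la A\ra^{-s}g$ with $g\in\rL^2$, this gives
\eqref{eq:lap} with $1-\Pi$ in place of $P^\perp$. The theorem follows, because
$\|(H-z)^{-1}(P-\Pi)\|\leq\operatorname{dist}(\Ic',\R\setminus\Jc)^{-1}$ for
$\re z\in\Ic'$.

Suppose that \eqref{eq:claim} fails. Then there are $v_n\in\rH^2$ and $z_n\in\C$
such that, with $f_n=(H-z_n)v_n$,
\[
\re z_n\in\Jc,\qquad\Pi v_n=0,\qquad\|\la A\ra^{-s}v_n\|=1,\qquad
\|\la A\ra^sf_n\|\to0 .
\]
Since $\|v_n\|\geq1$, we have $|\im z_n|\leq\|f_n\|\to0$. Along a subsequence,
$z_n\to\lambda\in\Jc$ and $\la A\ra^{-s}v_n$ converges weakly to some $g$. As
$K\la A\ra^s$ is compact, $\|Kv_n\|$ converges to some $\kappa$, which is zero if
$g=0$. But \eqref{eq:key2} gives $1\leq C\kappa^2$. Hence $g\neq0$.

For fixed $\varepsilon\in\,]0;\varepsilon_0]$, the operator
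$\la A\ra^sR_\varepsilon$ is bounded. So $R_\varepsilon v_n$ converges weakly to
$\la A\ra^sR_\varepsilon g$, and \eqref{eq:key} gives
$\|\la A\ra^sR_\varepsilon g\|\leq C\kappa$. Letting $\varepsilon\to0$, we get
$g\in\Dc(\la A\ra^s)$ by monotone convergence. Thus $v=\la A\ra^sg$ is a nonzero
element of $\rL^2$, and
\begin{equation}\label{eq:weak}
\la\psi,v_n\ra\to\la\psi,v\ra\quad\text{for all }\psi\in\Dc(\la A\ra^s).
\end{equation}
In particular, $v_n\to v$ as distributions. By \eqref{eq:key},
$v_n=(1+i\varepsilon_0A)R_{\varepsilon_0}v_n$ is bounded in $\rL^2_{\rm loc}$, so
the convergence also holds weakly in $\rL^2_{\rm loc}$. We can therefore pass to
the limit in $(-\Delta+Q-z_n)v_n=f_n$. We obtain $-\Delta v=(\lambda-Q)v\in\rL^2$,
that is, $v\in\rH^2$ and $Hv=\lambda v$. Then $v=\Pi v$ is orthogonal to every
$v_n$. By \eqref{eq:ker}, we may take $\psi=v$ in \eqref{eq:weak}. This gives
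$v=0$, a contradiction.
\end{proof}

\appendix

\section{Decay of eigenvectors.}\label{app:decay}

The next result, which goes back to \cite{jm}, shows that \eqref{eq:ker} can be
dropped from Theorem~\ref{th:main}. We follow the method of Froese and Herbst
\cite{fh}, with Lemma~\ref{l:small} in place of the Mourre estimate.

\begin{proposition}
Under Assumption~\ref{a:pot}, let $u\in\rH^2$ satisfy $Hu=\lambda u$ with
$\lambda\in\Ec$. Then $\la x\ra u\in\rH^1$. In particular, $u\in\Dc(A)$.
\end{proposition}

\begin{proof}
We normalize $\|u\|_1=1$. For $0<\varepsilon<1$, let
$\omega=\la x\ra/\la\varepsilon x\ra$ and $w=\omega u\in\rH^2$. Then
$\nabla\omega=\gamma\omega x$, where
$\gamma=(1-\varepsilon^2)\la x\ra^{-2}\la\varepsilon x\ra^{-2}$. Writing $G$ for
the differential expression $x\cdot\nabla+d/2$, we have
\begin{equation}\label{eq:fh}
(H-\lambda)w=-2\nabla\omega\cdot\nabla u-(\Delta\omega)u=-2\gamma Gw+\beta w,
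\end{equation}
where $\beta=\gamma^2|x|^2-x\cdot\nabla\gamma$ satisfies $|\beta|\leq5\gamma$.
The functions $\la x\ra^{-1}\omega$, $\nabla\omega$ and $\Delta\omega$ are bounded
uniformly in $\varepsilon$, so $r(w)\leq C$.

In \eqref{eq:virial} one can replace $H$ by $H-\lambda$, which gives
\[
\re\la w_{-t},Mw_t\ra=\re\la(H-\lambda)w,G(w_t+w_{-t})\ra .
\]
By \eqref{eq:fh}, $\la x\ra(H-\lambda)w\in\rL^2$. Since $w_{\pm t}\to w$ in
$\rH^1$, we can let $t\to0$ and obtain
\[
\la w,Mw\ra\leq\int\gamma\bigl(-4|Gw|^2+10|w|\,|Gw|\bigr)
\leq7\int\gamma|w|^2\leq7 .
\]
Lemma~\ref{l:small} and \eqref{eq:elliptic} now give
$\|w\|_1^2\leq C(1+\|w\|_1^{2-\rho/2})$. So $w$ stays bounded in $\rH^1$ as
$\varepsilon\to0$, and $\la x\ra u\in\rH^1$. Hence $Gu\in\rL^2$, which means that
$u\in\Dc(A)$.
\end{proof}

\section{The abstract weighted theorem.}\label{app:abstract}

For completeness, we derive Theorem 1.1 of \cite{gj2} from Lemma~\ref{l:pk}. This
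is the energy argument of \cite{ge} and \cite[Section 3.3]{gj2}, with
interpolation in place of a commutator expansion.

\begin{proposition}
Let $H$ and $A$ be self-adjoint operators in a Hilbert space, $\Ic$ a bounded open
interval, and $E=\mathbf 1_\Ic(H)$. Assume that $t\mapsto e^{itA}\chi(H)e^{-itA}$
is strongly $\Cc^1$ for all $\chi\in\Cc_c^\infty(\Ic)$. Assume also that, for all
small $\varepsilon>0$, there are $c>0$ and a real bounded Borel function $\varphi$
such that
\[
E[H,i\varphi(A)]E\geq c\,E\la A\ra^{-1-\varepsilon}E .
\]
Then \eqref{eq:lap} holds without $P^\perp$, for all $s>1/2$ and all compact
intervals $\Ic'\subset\Ic$.
\end{proposition}

\begin{proof}
We may take $s=(1+\varepsilon)/2<1$ with $\varepsilon$ small. Let
$\chi\in\Cc_c^\infty(\Ic)$ equal $1$ near $\Ic'$. Differentiating
$e^{itA}\chi(H)g=(e^{itA}\chi(H)e^{-itA})e^{itA}g$ at $t=0$ for $g\in\Dc(A)$, we
see that $\chi(H)$ preserves $\Dc(A)$. By the closed graph theorem and
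interpolation, it is bounded on $\Dc(\la A\ra^s)$. For any vector $g$ and
$\im z\neq0$, let $u=(H-z)^{-1}\chi(H)\la A\ra^{-s}g$. Since $u=Eu$,
Lemma~\ref{l:pk} gives
\[
c\|\la A\ra^{-s}u\|^2\leq\la u,[H,i\varphi(A)]u\ra
\leq C\|\la A\ra^{-s}u\|\,\|g\| .
\]
Finally, $(H-z)^{-1}(1-\chi(H))$ is uniformly bounded for $\re z\in\Ic'$.
\end{proof}

\end{document}
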